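\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Tree}{\mathbb{T}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof for counting solutions to random CNF formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Galanis, Goldberg, Guo and Yang that the solutions of a random $k$-SAT formula can be approximately counted in deterministic polynomial time at densities exponential in $k$. The proof works for all $k\ge 20$ and all densities up to $2^{k-12}/k^3$. The algorithm is a two-term recursion that deletes one clause at a time. It uses no marking, coupling or linear programming, and it gives no special treatment to high-degree variables. Its error is bounded by averaging over the signs of the literals.
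\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be a uniformly random $k$-CNF formula with $n$ variables and $m$ clauses. For large $k$, the formula ceases to be satisfiable when its density $\alpha=m/n$ passes a threshold of order $2^k$ \cite{CP16,DSS22}. Below this threshold, one would like to compute the number of satisfying assignments efficiently, up to a small relative error.

Montanari and Shah \cite{MS07} approximated the log-partition function of a permissive version of the model up to density about $(2\ln k)/k$. Galanis, Goldberg, Guo and Yang \cite{GGGY21} then obtained a \emph{fully polynomial-time approximation scheme} (FPTAS) for the number of solutions at densities exponential in $k$. Their proof adapts the method of Moitra \cite{Moi19}. It marks variables, builds a coupling tree, and recovers marginal probabilities from a linear program, with extra work at each stage to accommodate variables of high degree.

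In this paper we prove their theorem by an elementary argument. The only outside results that we use are Hall's marriage theorem, Cayley's formula for the number of labelled trees, and Markov's inequality.

\subsection{The model and the main result}

The formula $\Phi=\Phi(k,n,m)$ has clauses $c_1,\dots,c_m$, where $m=\lfloor\alpha n\rfloor$. Each clause consists of $k$ literals, and all $km$ literals are drawn independently and uniformly from the $2n$ possibilities. In particular, a variable may be repeated within a clause. We write $\Omega(\Phi)$ for the set of satisfying assignments. As in \cite{GGGY21}, $k$ and $\alpha$ are constants, the degree of a polynomial time bound may depend on them, and \emph{w.h.p.}\ means with probability tending to $1$ as $n\to\infty$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm $\mathcal{A}$ with the following property. Let $k\ge 20$ and $0<\alpha\le 2^{k-12}/k^3$. On input $\Phi=\Phi(k,n,\lfloor\alpha n\rfloor)$ and a rational $\eps>0$, the algorithm runs in time $\poly(n,1/\eps)$ and outputs a number $Z$. W.h.p.\ over the choice of $\Phi$, for every $\eps>0$,
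\[
e^{-\eps}|\Omega(\Phi)|\le Z\le e^{\eps}|\Omega(\Phi)|.
\]
\end{theorem}

The main theorem of \cite{GGGY21} is this statement for all $k\ge k_0$ and $\alpha<2^{rk}$, for some constants $r>0$ and $k_0$; the proof there gives $r=1/301$. It follows from Theorem~\ref{thm:main} with $r=1/2$ and $k_0=60$, or with any $r<1$ and a suitable $k_0$.

\subsection{Developments since the original theorem}

Fast samplers at exponential densities were given in \cite{CGG24,HWY23}. Chen, Lonkar, Wang, Yang and Yin \cite{CLWYY25} extended counting and sampling to density $2^k/\poly(k)$, using a clause-by-clause coupling and a linear program. He, Li and Yang \cite{HLYsample} gave a faster sampler in that regime, and sampling is now possible up to the reconstruction threshold \cite{GSZ26,WYYZ26}. For formulas of bounded degree, Liu, Wang, Yin, Zhang and Zhou \cite{LWYZZ26} replaced the linear program by a recursion on subformulas, derived from an expansion over $2$-trees. Their degree condition fails for random formulas.

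The closest work to ours is the recent paper of He, Li and Yang \cite{HLYcond}, which gives an FPTAS up to the condensation threshold for all sufficiently large $k$. They estimate the effect of each successive clause by a projected recursion for joint spin moments. Its error is controlled by cancellation over the literal signs, together with bounds on products of denominators along deletion paths. We follow this general plan, and claim no priority for it or for the range of densities. Their analysis relies on belief propagation and on a bound for the number of pairs of solutions with atypical overlap. Our contribution is a version of the plan that needs none of this machinery and can be proved in full in a few pages.

The other ingredients also have precedents. Our bad clauses are a variant of those in \cite{GGGY21}, whose definition was in turn inspired by \cite{CP16}. Estimates of the kind in Lemmas~\ref{lem:typical} and~\ref{lem:sparse} appear in \cite{GGGY21,HWY23,CLWYY25,HLYsample}, and averaging over signs is also used in \cite{HLYsample}. Lemma~\ref{lem:lll} is the usual induction behind the Lov\'asz local lemma \cite{EL75}. We prove everything that we use.

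\subsection{Algorithm overview}

It suffices to estimate, for each $i$, the probability that a uniformly random solution of $c_1,\dots,c_{i-1}$ satisfies $c_i$. To do so, we estimate the whole marginal distribution of that solution on the variables of $c_i$.

Suppose that we want the marginal of a subformula $F$ on a set of variables $U$. If no clause of $F$ meets $U$, the marginal is uniform. Otherwise, take a clause $b$ that meets $U$. The solutions of $F$ are the solutions of $F-b$, less those that violate $b$. Hence the required marginal is determined by two marginals of $F-b$, one on $U$ and one on $U$ together with the variables of $b$. We recurse on both, and we return the uniform distribution once $U$ consists of the variables of $\ell=O(\log(n/\eps))$ clauses.

The truncation error is at most a sum over the leaves of the recursion tree. There are roughly $(k^2\alpha)^\ell$ leaves, and the term of each leaf has two factors. The first is a product of $\ell-1$ probabilities, each of which is the probability of violating a clause that has \emph{already been deleted}. Averaging over the signs of these clauses gives exactly $2^{-k(\ell-1)}$. The second factor is the ratio by which the deletions have increased the number of solutions. We show that this ratio is at most $4^\ell$ for every choice of signs. This bound is the only step that has to deal with high-degree variables.

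\section{Notation}

Throughout, $k$ and $\alpha$ are as in Theorem~\ref{thm:main}, $n$ is sufficiently large, and $\log$ is to base~$2$. Put
\[
\Delta:=2^{k-9}/k,\qquad \delta:=4^{-k},\qquad\text{so that}\qquad k^2\alpha\le\Delta/8,\quad \Delta\ge 4k,\quad \Delta\ge 100.
\]
An integer $\ell$ is \emph{admissible} if $\log n\le\ell\le\delta n/3$.

Let $\Cl_i=\{c_1,\dots,c_i\}$ and $\Cl=\Cl_m$, where clauses with different indices are regarded as distinct. For $F\subseteq\Cl$, let $z(F)$ be the fraction of the $2^n$ assignments that satisfy all clauses of $F$. We write $F+b$ and $F-b$ for the addition and deletion of a clause $b$.

For $S\subseteq\Cl$, let $\var(S)$ be the set of variables occurring in $S$, and let $N(S)\supseteq S$ be the set of clauses that contain a variable of $\var(S)$. The \emph{degree} of a variable is its number of occurrences in $\Phi$. Let $\vol(S)$ be the sum of the degrees of the variables in $\var(S)$, and note that $|N(S)|\le\vol(S)$. Two clauses are \emph{adjacent} if they share a variable. \emph{Connected} sets and \emph{components} of sets of clauses are defined with respect to this adjacency.

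The \emph{skeleton} of $\Phi$ records the variable of each literal, but not its sign. Given the skeleton, the $km$ signs are independent and uniform.

\section{High-degree variables and bad clauses}\label{sec:bad}

We need just two properties of the skeleton.

\begin{definition}
The skeleton is \emph{typical} if the following hold.
\begin{enumerate}[(P1)]
\item\label{P:exp} Every set $T$ of at most $\delta n$ clauses has $|\var(T)|\ge(k-2)|T|$.
\item\label{P:vol} Every connected set $T$ of clauses has $\vol(T)\le\Delta(|T|+\log n)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:typical}
W.h.p.\ the skeleton of $\Phi$ is typical.
\end{lemma}

A variable is \emph{high-degree} if its degree exceeds $\Delta$. We construct a set $B$ of clauses by the following process, which depends only on the skeleton and is used only in the analysis. At any time, a variable is \emph{free} if it is not high-degree and not in $\var(B)$.
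\begin{enumerate}
\item Start with $B=\emptyset$.
\item While some clause outside $B$ has at most $k-8$ distinct free variables, add the first such clause to $B$.
\end{enumerate}
The clauses in the final set $B$ are \emph{bad}, and the others are \emph{good}. Thus every good clause has at least $k-7$ distinct variables that are not high-degree and occur in no bad clause.

\begin{lemma}\label{lem:sparse}
Suppose that the skeleton is typical.
\begin{enumerate}[(a)]
\item Every component of $B$ has fewer than $\log n$ clauses.
\item If $\ell$ is admissible and $S$ is a connected set of $\ell$ clauses, then the components of $B$ that share a variable with $S$ contain at most $\ell$ clauses in total.
\end{enumerate}
\end{lemma}

Lemmas~\ref{lem:typical} and~\ref{lem:sparse} are proved in Section~\ref{sec:random}.

\section{The local lemma and the effect of deleting clauses}

The results of this section hold for every choice of signs. We first show that adding a good clause removes few solutions. Let $\eta:=2^{8-k}=1/(2k\Delta)$.

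\begin{lemma}\label{lem:lll}
For every $F\subseteq\Cl$ and every good clause $b$, we have $z(F+b)\ge(1-\eta)z(F)$.
\end{lemma}

\begin{proof}
We use induction on $|F|$. Let $W$ be the set of variables of $b$ that are free at the end of the process, so $k-7\le|W|\le k$. Let $R$ be the set of clauses of $F$ that contain a variable of $W$. These clauses are good, and $|R|\le k\Delta$. Adding them to $F\setminus R$ one at a time, the induction hypothesis gives
\[
z(F)\ge(1-\eta)^{|R|}z(F\setminus R)\ge z(F\setminus R)/2 .
\]
An assignment that satisfies $F$ and violates $b$ must satisfy $F\setminus R$ and take prescribed values on $W$. No variable of $W$ occurs in $F\setminus R$, so
\[
z(F)-z(F+b)\le 2^{7-k}z(F\setminus R)\le\eta\, z(F).\qedhere
\]
\end{proof}

The next lemma is all that we will need to know about the solutions of $\Phi$.

\begin{lemma}\label{lem:delete}
Suppose that the skeleton is typical, and let $F\subseteq\Cl$. Then $z(F)>0$. Moreover, if $\ell$ is admissible and $S$ is a connected set of $\ell$ clauses, then
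\[
z(F\setminus N(S))\le 4^{\ell}z(F).
\]
\end{lemma}

\begin{proof}
Let $X$ be any set of at most $\delta n$ clauses. By \ref{P:exp} and Hall's theorem, we can choose one variable from each clause of $X$ so that the chosen variables are distinct. Setting each of them to satisfy its clause shows that
\begin{equation}\label{eq:hall}
z(X)\ge 2^{-|X|}.
\end{equation}
By Lemma~\ref{lem:sparse}(a), this applies to each component of $B$. The components have disjoint sets of variables, so $z(B)>0$. Lemma~\ref{lem:lll} now gives $z(\Cl)>0$, and hence $z(F)>0$.

For the second claim, let $Y$ be the union of the components of $B$ that share a variable with $S$, and let $T=S\cup Y$. Then $T$ is connected, and $|Y|\le\ell$ by Lemma~\ref{lem:sparse}(b). Thus $|N(T)|\le3\Delta\ell$ by \ref{P:vol}. By the choice of $Y$, every bad clause in $N(T)$ belongs to $Y$.

Starting from $F\setminus N(T)$, we rebuild $F$ in two steps. First add $F\cap Y$. These clauses share no variable with $F\setminus N(T)$, so $z$ is multiplied by $z(F\cap Y)$, which is at least $2^{-\ell}$ by \eqref{eq:hall}. Then add the remaining clauses of $F$. They are good and there are at most $3\Delta\ell$ of them. By Lemma~\ref{lem:lll}, this multiplies $z$ by at least $(1-\eta)^{3\Delta\ell}\ge(1-3\Delta\eta)^\ell\ge2^{-\ell}$. Therefore
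\[
z(F)\ge4^{-\ell}z(F\setminus N(T))\ge4^{-\ell}z(F\setminus N(S)).\qedhere
\]
\end{proof}

\section{The recursion tree}\label{sec:tree}

Fix $i\in\{1,\dots,m\}$ and an admissible $\ell$. We describe how to estimate
\[
p_i:=z(\Cl_i)/z(\Cl_{i-1}).
\]
Lemma~\ref{lem:delete} shows that $p_i$, and the distributions $\mu_\rho$ below, are well defined when the skeleton is typical.

\begin{definition}
Each node of the binary tree $\Tree_{i,\ell}$ is a pair $\rho=(F,S)$ of disjoint sets of clauses, with $S$ connected. The root is $\rho^*=(\Cl_{i-1},\{c_i\})$. A node $(F,S)$ is a \emph{truncating leaf} if $|S|=\ell$. It is an \emph{exact leaf} if $|S|<\ell$ and $F\cap N(S)=\emptyset$. Otherwise, let $b$ be the first clause in $F\cap N(S)$. The \emph{left} and \emph{right} children of $\rho$ are
\[
\rho'=(F-b,\,S)\qquad\text{and}\qquad\rho''=(F-b,\,S+b).
\]
\end{definition}

The tree depends only on the skeleton. For a node $\rho=(F,S)$, let $\mu_\rho$ be the marginal distribution on $\var(S)$ of a uniformly random satisfying assignment of $F$. The clauses of $S$ are not imposed; they only specify the variables that we look at. At an exact leaf, $\mu_\rho$ is uniform.

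Let $\rho$ be an internal node, with $b$, $\rho'$ and $\rho''$ as above. For a function $f$ on the assignments of $\var(S+b)$ and an assignment $\tau$ of $\var(S)$, let $f^b(\tau)$ be the sum of $f(\sigma)$ over all $\sigma$ that extend $\tau$ and violate $b$. Then
\begin{equation}\label{eq:exact}
\mu_{\rho'}-\mu_{\rho''}^{\,b}=\frac{z(F)}{z(F-b)}\,\mu_\rho .
\end{equation}
Indeed, at $\tau$, both sides equal the probability that a random solution of $F-b$ extends $\tau$ and satisfies $b$.

The algorithm imitates \eqref{eq:exact}. Write $f_+=\max\{f,0\}$, and write $\norm{f}$ for the sum of the absolute values of $f$. For each node $\rho=(F,S)$, define a distribution $\nu_\rho$ on the assignments of $\var(S)$ as follows. At every leaf, $\nu_\rho$ is uniform. At an internal node,
\begin{equation}\label{eq:alg}
\nu_\rho:=\frac{w}{\norm{w}},\qquad\text{where}\quad w:=\bigl(\nu_{\rho'}-\nu_{\rho''}^{\,b}\bigr)_+ ,
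\end{equation}
and $\nu_\rho$ is taken to be uniform if $w=0$. Our estimate $q_{i,\ell}$ for $p_i$ is the probability that $c_i$ is satisfied under $\nu_{\rho^*}$.

\begin{lemma}\label{lem:size}
If the skeleton is typical, then $\Tree_{i,\ell}$ has at most $(6\Delta)^\ell$ leaves. Whenever this bound holds, $q_{i,\ell}$ can be computed exactly in time $\poly(n,2^{k\ell})$.
\end{lemma}

\begin{proof}
Each step on the path from the root to a leaf $(F,S)$ deletes a different clause of $N(S)$. By \ref{P:vol}, the path has at most $M:=\lfloor2\Delta\ell\rfloor$ steps. Fewer than $\ell$ of these go to a right child, and their positions determine the leaf. So the number of leaves is at most $\sum_{j\le\ell}\binom Mj\le(eM/\ell)^\ell\le(6\Delta)^\ell$.

To compute $q_{i,\ell}$, store each $\nu_\rho$ as $a/\norm a$ for a non-negative integer vector $a$ with at most $2^{k\ell}$ entries. Use the all-ones vector at the leaves and when $w=0$. Otherwise, if the children store $a'$ and $a''$, store $(\norm{a''}\,a'-\norm{a'}\,(a'')^b)_+$, which has norm at most $\norm{a'}\norm{a''}$. By induction, $\log\norm a$ is at most $k\ell$ times the number of leaves in the subtree of $\rho$. Since $6\Delta\le2^k$, the size of the tree, the lengths of the vectors and the bit lengths of their entries are all $\poly(2^{k\ell})$.
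\end{proof}

\section{Analysis of the recursion}

In this section we fix a typical skeleton, so that only the signs are random. The error at a node $\rho$ is the total variation distance
\[
d_\rho:=\tfrac12\norm{\mu_\rho-\nu_\rho}=\norm{(\mu_\rho-\nu_\rho)_+}=\norm{(\nu_\rho-\mu_\rho)_+}.
\]
We also record where this error lies, by means of the probability distribution
\[
\pi_\rho:=|\mu_\rho-\nu_\rho|/(2d_\rho),
\]
which we take to be uniform if $d_\rho=0$. If $\rho''$ is a right child, obtained by adding the clause $b$ to $S$, let $\theta_{\rho''}$ be the probability that $b$ is violated under $\pi_{\rho''}$.

\subsection{The error at a single node}

\begin{lemma}\label{lem:step}
Let $\rho=(F,S)$ have children $\rho'=(F-b,S)$ and $\rho''=(F-b,S+b)$. Then
\[
z(F)\,d_\rho\le z(F-b)\,\bigl(d_{\rho'}+2\theta_{\rho''}d_{\rho''}\bigr).
\]
\end{lemma}

\begin{proof}
Let $p=z(F)/z(F-b)$ and $D=d_{\rho'}+2\theta_{\rho''}d_{\rho''}$. Put $v=p\mu_\rho$ and $y=\nu_{\rho'}-\nu_{\rho''}^{\,b}$, so that $w=y_+$ in \eqref{eq:alg}. By \eqref{eq:exact},
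\[
v-y=(\mu_{\rho'}-\nu_{\rho'})-(\mu_{\rho''}-\nu_{\rho''})^b .
\]
The positive and negative parts of the first term each have norm $d_{\rho'}$. The second term has norm at most $2\theta_{\rho''}d_{\rho''}$. So $\norm{(v-y)_+}\le D$ and $\norm{(y-v)_+}\le D$. Since $v\ge0$, replacing $y$ by $y_+$ increases neither of these norms, and hence
\[
\norm{(v-w)_+}\le D\qquad\text{and}\qquad\norm{(w-v)_+}\le D .
\]
If $\norm w\le p$, then $\nu_\rho\ge w/p$ pointwise (also when $w=0$), so $d_\rho=\norm{(v/p-\nu_\rho)_+}\le D/p$. If $\norm w>p$, then $\nu_\rho\le w/p$ pointwise, so $d_\rho=\norm{(\nu_\rho-v/p)_+}\le D/p$.
\end{proof}

\subsection{Averaging over the signs}

\begin{lemma}\label{lem:average}
For every typical skeleton, every $i$ and every admissible $\ell$, the expectation over the signs satisfies
\[
\Ex\,\bigl|q_{i,\ell}/p_i-1\bigr|\le2^k\,16^{-\ell}.
\]
\end{lemma}

\begin{proof}
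The path from the root to a truncating leaf $\lambda=(F_\lambda,S_\lambda)$ contains exactly $\ell-1$ right children. Let $\Theta_\lambda$ be the product of their $\theta$-values. We have $d_\rho=0$ at exact leaves and $d_\rho\le1$ at truncating leaves. Applying Lemma~\ref{lem:step} throughout the tree therefore gives
\[
z(\Cl_{i-1})\,d_{\rho^*}\le\sum_\lambda 2^{\ell-1}\,\Theta_\lambda\,z(F_\lambda),
\]
where the sum is over the truncating leaves. Both $c_i$ and all of the clauses deleted on the way to $\lambda$ lie in $N(S_\lambda)$. Thus $F_\lambda\supseteq\Cl_i\setminus N(S_\lambda)$, and $z(F_\lambda)\le4^\ell z(\Cl_i)$ by Lemma~\ref{lem:delete}. Since $p_i$ is the probability that $c_i$ is satisfied under $\mu_{\rho^*}$, we also have $|q_{i,\ell}-p_i|\le d_{\rho^*}$. Hence
\begin{equation}\label{eq:sum}
\bigl|q_{i,\ell}/p_i-1\bigr|\le\frac{z(\Cl_{i-1})\,d_{\rho^*}}{z(\Cl_i)}\le8^\ell\sum_\lambda\Theta_\lambda .
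\end{equation}

Fix $\lambda$. Let $\rho_j=(F_j,S_j)$, for $j=1,\dots,\ell-1$, be the right children on its path, in order from the root, and let $b_j$ be the clause added at $\rho_j$. Then
\[
b_j\notin F_j,\qquad\text{and}\qquad F_h+b_h\subseteq F_j\quad\text{for all }h>j.
\]
By their definitions, $\mu_{\rho_j}$ and $\nu_{\rho_j}$ depend only on the signs of the clauses in $F_j$, and so does $\pi_{\rho_j}$. It follows that the signs of $b_j$ affect neither $\pi_{\rho_j}$ nor any $\theta_{\rho_h}$ with $h>j$. Also, any fixed assignment violates $b_j$ for exactly one of the $2^k$ choices of its signs, even if $b_j$ repeats a variable. So averaging over the signs of $b_j$, with all other signs fixed, replaces $\theta_{\rho_j}$ by $2^{-k}$ and leaves the later factors of $\Theta_\lambda$ unchanged. Doing this for $j=1,2,\dots,\ell-1$ in turn gives
\[
\Ex\,\Theta_\lambda=2^{-k(\ell-1)}.
\]
By \eqref{eq:sum} and Lemma~\ref{lem:size}, the expectation in the statement is at most
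\[
8^\ell(6\Delta)^\ell\,2^{-k(\ell-1)}=2^k\Bigl(\frac{48}{512k}\Bigr)^{\ell}\le2^k\,16^{-\ell}.\qedhere
\]
\end{proof}

\section{Properties of the random formula}\label{sec:random}

It remains to prove the two lemmas stated in Section~\ref{sec:bad}.

\subsection{Bounding repetitions and degrees}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
For \ref{P:exp}, reveal the $ks$ variables in a fixed set of $s$ clauses one at a time. Whatever has been revealed so far, the next one repeats an earlier variable with probability at most $ks/n$. If the set violates \ref{P:exp}, there are at least $2s$ repetitions. So \ref{P:exp} fails with probability at most
\[
\sum_{1\le s\le\delta n}\binom ms\binom{ks}{2s}\Bigl(\frac{ks}n\Bigr)^{2s}
\le\sum_{1\le s\le\delta n}\Bigl(\frac{e^3k^4\alpha s}{4n}\Bigr)^{s}
\le\sum_{1\le s\le\delta n}\Bigl(\frac{s}{2\delta n}\Bigr)^{s}.
\]
This is $o(1)$, because the $s$-th term is at most $2^{-s}$ and tends to $0$ for each fixed $s$.

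For \ref{P:vol}, fix a set $T$ of $s\ge1$ clauses and one of the $s^{s-2}$ trees on $T$. Reveal the clauses outwards from a root. Each is adjacent to its parent with conditional probability at most $k^2/n$. So the expected number of connected sets of size $s$ is at most
\[
\binom ms s^{s-2}(k^2/n)^{s-1}\le n(ek^2\alpha)^s\le n\Delta^s .
\]
Now condition on the variables of the clauses in $T$. The number $X$ of occurrences of these variables in clauses outside $T$ is binomial, with mean at most $km\cdot ks/n\le\Delta s/8$. Thus $\Ex\,2^X\le e^{\Delta s/8}\le2^{\Delta s/4}$. Since $\vol(T)=ks+X$ and $k\le\Delta/4$, the set $T$ can violate \ref{P:vol} only if $X>3\Delta s/4+\Delta\log n$. By Markov's inequality for $2^X$, this has conditional probability at most $2^{-\Delta s/2}n^{-\Delta}$. Therefore \ref{P:vol} fails with probability at most $n^{1-\Delta}\sum_{s\ge1}(\Delta2^{-\Delta/2})^s=o(1)$.
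\end{proof}

\subsection{Bounding the number of bad clauses near a connected set}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $B_j$ be the set of the first $j$ clauses added to $B$. Suppose that $T$ is a connected set with $\log n\le|T|\le\delta n$, and that $Y\subseteq T$ is a union of components of some $B_j$. We claim that
\begin{equation}\label{eq:half}
|Y|\le|T|/2 .
\end{equation}
To see this, count the variables of $T$. By \ref{P:vol}, at most $\vol(T)/\Delta\le2|T|$ of them are high-degree. A variable of $Y$ that is not high-degree was free just before the first clause containing it was added to $B$. That clause is in $Y$, because $Y$ is a union of components of $B_j$. So $Y$ has at most $(k-8)|Y|$ such variables. All remaining variables of $T$ occur in $T\setminus Y$. Using \ref{P:exp}, we get
\[
(k-2)|T|\le|\var(T)|\le2|T|+(k-8)|Y|+k(|T|-|Y|),
\]
which is \eqref{eq:half}.

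If (a) fails, take the least $j$ such that $B_j$ has a component $Y$ with $|Y|\ge\log n$. This component consists of the new clause and at most $k$ components of $B_{j-1}$, so $|Y|\le k\log n+1\le\delta n$. Taking $T=Y$ contradicts \eqref{eq:half}.

If (b) fails, collect components of $B$ that share a variable with $S$, one at a time, until their union $Y$ has more than $\ell$ clauses. By (a), $|Y|\le2\ell$. The set $T=S\cup Y$ is connected and satisfies $\log n\le|T|\le3\ell\le\delta n$. But $|T|\le\ell+|Y|<2|Y|$, which again contradicts \eqref{eq:half}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We may assume that $\eps\le1$. The algorithm sets
\[
\ell=\bigl\lceil\log\bigl(2(m+n)/\eps\bigr)\bigr\rceil\ge\log n .
\]
If $\ell>\delta n/3$, it computes $|\Omega(\Phi)|$ exactly by trying all assignments, of which there are $2^n<2^{3\ell/\delta}=\poly(n/\eps)$. Otherwise $\ell$ is admissible. The algorithm then explores the trees $\Tree_{1,\ell},\dots,\Tree_{m,\ell}$, each of depth at most $m$. It stops and outputs $0$ as soon as it has found more than $(6\Delta)^\ell$ leaves in one of them. If this does not happen, it outputs
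\[
Z=2^n\prod_{i=1}^m q_{i,\ell}.
\]
By Lemma~\ref{lem:size}, the running time is always $\poly(n,1/\eps)$.

By Lemma~\ref{lem:typical}, the skeleton is typical w.h.p. Condition on any typical skeleton. By Lemma~\ref{lem:size}, the algorithm does not stop early. By Lemma~\ref{lem:average} and Markov's inequality, the probability that $|q_{i,\ell}/p_i-1|>2^{-\ell}$ for some $i$ and some admissible $\ell$ is at most
\[
m\sum_{\ell\ge\log n}2^k\,8^{-\ell}=O(n^{-2}).
\]
Outside this event, which does not depend on $\eps$, every $i$ satisfies $|\ln(q_{i,\ell}/p_i)|\le2\cdot2^{-\ell}\le\eps/m$. Since $|\Omega(\Phi)|=2^n\prod_{i=1}^mp_i$, we conclude that $e^{-\eps}|\Omega(\Phi)|\le Z\le e^{\eps}|\Omega(\Phi)|$.
\end{proof}

\end{document}
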